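\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\head}[1]{\noindent\underline{#1}\par\nopagebreak}
\newcommand{\la}{\lambda}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\T}{\mathcal T}
\newcommand{\J}{\mathcal J}
\newcommand{\I}{\mathcal I}
\newcommand{\Res}{\operatorname*{Res}}
\newcommand{\sgn}{\operatorname{sgn}}
\begin{document}

\begin{center}
{\Large\bf Two Dimensional Yang-Mills Theory\\[4pt] And Iterated Integrals Of Theta Functions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We evaluate the sums over representations of two dimensional Yang-Mills theory in finite terms. For a gauge group of rank $r$, the partition functions, kernels and correlators of disjoint Wilson loops are finite combinations of iterated integrals of theta series, of length at most $r$. For $U(N)$ the loops may cross. The bound is sharp: for a simple group, the partition functions of genus $2,3,\dots$ are algebraically independent over all shorter iterated integrals. All these amplitudes are definable in an o-minimal structure, jointly in the areas and boundary holonomies.
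\end{abstract}

\section{Introduction}

The solution of Yang-Mills theory on a Riemann surface goes back to Migdal and Rusakov \cite{M,R}. Witten used it to study moduli spaces of flat connections \cite{W1,W2}, and Blau and Thompson obtained it from the continuum path integral \cite{BT}. Thompson's lectures \cite{Th} derive the partition function, the kernels on surfaces with boundary and the correlators of disjoint Wilson loops. These formulae have been made rigorous \cite{Se,L1}, and for $U(N)$ L\'evy has recently extended them to loops that cross \cite{L2}.

In each case the answer is an infinite sum over representations. For a closed surface of genus $g$ it is
\begin{equation}
Z_g(t)=\sum_{\la}d(\la)^{2-2g}\,e^{-\pi t|\la|^2},\label{Z}
\end{equation}
with $t$ proportional to the squared coupling times the area. In genus zero and one this is a polynomial in theta series. For $SU(2)$, Witten observed that $g-1$ derivatives turn it into a theta series \cite{W2}. At higher genus the instanton expansion has been studied and resummed \cite{FG,Gr}, but this replaces one infinite sum by another. We know of no earlier finite evaluation for general rank and genus. Douglas, Grimm and Schlechter \cite{DGS} have asked which exact amplitudes of field theory are tame, that is, definable in an o-minimal structure. Their two dimensional Yang-Mills example is $SU(2)$ on the torus.

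Here we settle these matters for every rank and genus. In section \ref{eval} the amplitudes are reduced, by a finite procedure, to theta series and at most $r$ nested integrations, where $r$ is the rank. In section \ref{sharp} we prove that no formula with fewer integrations exists, even if one allows arbitrary modular forms as integrands and arbitrary algebraic operations on the results. In section \ref{tame} we prove tameness in all the parameters at once. Surfaces are oriented throughout, and crossing loops are treated only for $U(N)$.

The closest work on the mathematical side concerns false theta functions. Bringmann, Kaszian, Milas and Nazaroglu express these as iterated integrals of modular forms \cite{B1,B2}. Their lattice sums are weighted by signs, while ours are weighted by poles. We borrow the partial fraction technique familiar from the case $t=0$ \cite{Sz,BV}, and the independence theory of iterated integrals \cite{Ch,DD,Ma}, which is recalled in appendix \ref{iter}. The derivations of section \ref{sharp} are an elementary version of \'Ecalle's alien derivations \cite{Ec}.

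\section{Amplitudes As Lattice Sums}\label{sums}

Let $G$ be compact, connected and simply connected, of rank $r$. Its weight lattice $P$ lies in a space $V$ with a $W$-invariant inner product, which we take to be rational on $P$. We label an irreducible representation by its highest weight plus $\rho$. The labels $\la$ are then the strictly dominant weights, and
\[
d(\la)=\prod_{\alpha>0}\frac{\ip{\alpha}{\la}}{\ip{\alpha}{\rho}} .
\]
The Casimir is $|\la|^2-|\rho|^2$. Dropping the constant is one of the standard renormalizations of \cite{W1,Th}, and it affects none of our conclusions.

\head{Lattice Sums}

Let $V$ be any Euclidean space with a rational structure on which the inner product is rational. A {\em periodic weight} $\varphi$ is a finite linear combination of indicator functions of rational cosets of rational lattices. Let $f$ be a polynomial divided by a product of affine forms with rational coefficients. For $z,u\in V$ and $t>0$ we call
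\begin{equation}
\Theta[f]=\sum_{\la}{}'\,\varphi(\la)f(\la)\,e^{2\pi i\ip{z}{\la}-\pi t|\la+u|^2}\label{Theta}
\end{equation}
a {\em lattice sum}. The prime omits a finite set of rational affine hyperplanes, which includes the poles of $f$.

Two facts will be used repeatedly. Let $U\subset V$ be a rational subspace. First, $\varphi$ is a finite sum of products of periodic weights on $U$ and $U^\perp$, because $(\Lambda\cap U)\oplus(\Lambda\cap U^\perp)$ has finite index in any rational lattice $\Lambda$. Second, a sum of the form (\ref{Theta}) taken over a rational affine subspace $a+U$ is a lattice sum on $U$ multiplied by
\begin{equation}
e^{2\pi i\ip{z}{a}-\pi t|(a+u)_{U^\perp}|^2}.\label{factor}
\end{equation}

\head{Disjoint Loops}

Take a compact connected surface with boundary holonomies $g_i$. Draw disjoint simple loops $e$ on it, carrying representations $R_e$. They cut it into regions $v$, with Euler numbers $\chi_v$ and rescaled areas $t_v$. The glueing rules of \cite{Th} give the amplitude
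\begin{equation}
\mathcal W=\sum_{(\la_v)}\prod_v d(\la_v)^{\chi_v}e^{-\pi t_v|\la_v|^2}
\prod_e N_e(\la_{v(e)},\la_{v'(e)})\prod_i \mathrm{ch}_{\la_{v(i)}}(g_i).\label{amp}
\end{equation}
Here $v(e),v'(e)$ are the regions on the two sides of $e$, and $N_e(\la,\la')$ is the multiplicity of $\la'$ in $\la\otimes R_e$. If $m_e$ denotes the weight multiplicities of $R_e$, and $x\in V$ is the alcove coordinate of $g$, Weyl's formula gives
\[
N_e(\la,\la')=\sum_{\sigma\in W}\sgn(\sigma)\,m_e(\sigma\la'-\la),\qquad
\mathrm{ch}_\la(g)=\sum_{\sigma\in W}\sgn(\sigma)\,p(\sigma\la)\,e^{2\pi i\ip{\sigma\la}{x}} .
\]
For regular $g$, $p$ is a constant, the inverse of the Weyl denominator. For singular $g$ it is a polynomial, by l'H\^opital's rule.

These expressions and $d(\la)$ are antisymmetric under $W$ in each weight. Now $\chi_v$ has the parity of the number of boundary circles of $v$. The summand of (\ref{amp}) is therefore $W$-invariant in each $\la_v$. So we may let each $\la_v$ run over all regular weights, dividing by $|W|$ for each region.

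Expand the $N_e$. In each of the finitely many terms, the weights on the two sides of a loop differ by a fixed Weyl element and a fixed shift. As the surface is connected, $\la_v=\sigma_v(\la+k_v)$, where $\la$ runs over the weights in a rational affine subspace. The exponent becomes
\begin{equation}
\sum_v t_v|\la_v|^2=t|\la+u|^2+\sum_v t_v|k_v-u|^2,\qquad t=\sum_v t_v,\quad u=\sum_v\frac{t_v}{t}k_v .\label{square}
\end{equation}
Thus $\mathcal W$ is a finite combination of lattice sums of dimension at most $r$. The coefficients are exponentials, divided by Weyl denominators. The vector $z$ is linear in the $x_i$, and $u$ lies in a bounded set.

\head{Intersecting Loops}

Now let $G=U(N)$, so that $\la\in\rho+\mathbb Z^N$. Take fundamental Wilson loops with transverse double points. In our notation, L\'evy's formula \cite{L2} is (\ref{amp}) with the following changes. The regions are the faces of the loop diagram. Each $N_e$ is replaced by the condition that the weight on the right of an edge exceeds that on the left by a unit vector $\epsilon_i$. There is also a factor for each crossing.

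At a crossing, let $\la$ be the weight to the left of both strands. Let $\mu=\la+\epsilon_i$ lie between the outgoing edges, and $\mu'$ between the incoming ones. Let $\mu+\epsilon_j$ be the fourth weight, and set $h=\la_i-\la_j$. The factor is
\[
\frac{\cos\theta}{d(\mu)}\quad\text{if }\mu'=\mu,\qquad\qquad
\frac{\sin\theta}{\sqrt{d(\mu)d(\mu')}}\quad\text{if }\mu'\ne\mu,
\]
where $\theta\in[0,\pi]$, with $\cos\theta=1$ for $i=j$ and $\cos\theta=-1/h$ otherwise.

The square roots can be removed. To an edge with weights $\la$ and $\la+\epsilon_i$ attach
\[
c=\Big(d(\la+\epsilon_i)^{-1}\prod_{k\ne i}|\la_i-\la_k|\Big)^{1/2}.
\]
Multiply each crossing by the $c$'s of its outgoing edges and divide by those of its incoming edges. The total product does not change, and neither do crossings with $\mu'=\mu$. If $\mu'\neq\mu$ then $|h|\ge2$, and the multiplier is $\big(\frac{d(\mu')}{d(\mu)}\frac{h+1}{h-1}\big)^{1/2}$. The crossing factor becomes $(1+1/h)/d(\mu)$.

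The summand is now rational, with poles only where some face has a singular weight. We may drop the dominance condition and divide by $N!$, for two reasons. Regular weights that differ by a unit vector lie in the same chamber, so all faces share one chamber. And the summand is invariant under a simultaneous permutation, because $\sum_v\chi_v$ minus the number of crossings is the Euler number of the surface, which has the parity of the number of boundary circles.

Fixing the index $i$ on every edge gives $\la_v=\la+k_v$, and (\ref{square}) applies. So this $\mathcal W$ too is a finite combination of lattice sums, with $r=N$. From now on an {\em amplitude} means either kind of $\mathcal W$.

\section{Evaluation In Terms Of Theta Functions}\label{eval}

Let $\T$ be the $\mathbb C$-algebra generated by $t$, the exponentials $e^{ct}$ with $c$ real, and the theta series
\begin{equation}
\vartheta(t)=\sum_{n\in\mathbb Z}n^j e^{2\pi inz-\pi\kappa t(n+u)^2},\qquad j\ge0,\quad \kappa\in\mathbb Q_{>0},\quad z,u\in\mathbb R.\label{theta}
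\end{equation}
Put $\J_0=\T$, and let $\J_{k+1}$ be the $\T$-span of the primitives of elements of $\J_k$. So $\J_k$ consists of the finite sums of iterated integrals
\[
f_0\int f_1\int\cdots\int f_j,\qquad f_i\in\T,\quad j\le k.
\]
By Cauchy's formula for repeated integration, a primitive of any order of an element of $\J_k$ lies in $\J_{k+1}$.

\head{$SU(2)$ And $SU(3)$}

Write $\theta_3(t)=\sum e^{-\pi tn^2}$ and $\theta_2(t)=\sum e^{-\pi t(n+1/2)^2}$. For $SU(2)$, with $|\la|=d(\la)$ and $g\geq2$, Witten's observation reads
\[
Z_g(t)=\frac{\pi^{g-1}}{2(g-2)!}\int_t^\infty (w-t)^{g-2}\big(\theta_3(w)-1\big)\,dw .
\]

For $SU(3)$, write a weight as three integers with $a+b+c=0$. Then $d=|abc|/2$, and we normalise $|\la|^2=-(ab+bc+ca)=(b+a/2)^2+3a^2/4$. Since
\[
\frac{|\la|^4}{(abc)^2}=\frac1{a^2}+\frac1{b^2}+\frac1{c^2},
\]
we have $Z_2''=2\pi^2\sum_{abc\ne0}a^{-2}e^{-\pi t|\la|^2}$. Sum over all $b$ and subtract the terms $b=0,-a$. This gives
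\begin{align}
Z_2(t)=\pi^3\int_t^\infty\! dw\,(w-t)\int_w^\infty\! dv\,\Big[&\tfrac32\theta_3(w)\big(\theta_3(3v)-1\big)\nonumber\\
&+\tfrac32\theta_2(w)\theta_2(3v)-4\big(\theta_3(v)-1\big)\Big].\label{su3}
\end{align}
As a check, the terms $e^{-\pi t}$ and $e^{-4\pi t}$ cancel on the right. What remains begins $e^{-3\pi t}+\frac29e^{-7\pi t}$, the contribution of the representations ${\bf 1}$, ${\bf 3}$ and $\bar{\bf 3}$.

\head{The General Case}

\noindent{\bf Result 1.} {\em For fixed holonomies and fixed ratios $t_v/t$, every amplitude belongs to $\J_r$. For $Z_g$, only $t$ and theta series with $z=0$ and $u$ rational are needed.}

By section \ref{sums}, it is enough to show that a lattice sum of dimension $r$ lies in $\J_r$. We use induction on $r$, the case $r=0$ being trivial.

$(i)$ Omitted hyperplanes. Omitting one more hyperplane changes $\Theta[f]$ by a sum over that hyperplane. By (\ref{factor}) and induction, the change lies in $\J_{r-1}$.

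$(ii)$ Partial fractions. Suppose the linear parts of the forms $\ell_j$ in the denominator are dependent, so that $\sum c_j\ell_j=c$ with $c_1\neq0$. If $c\ne0$, multiply $f$ by $1=\sum c_j\ell_j/c$. If $c=0$, multiply by $1=-\sum_{j\ne1}c_j\ell_j/(c_1\ell_1)$. Repeating this removes a form from the denominator of each term. We may thus assume that $f=p/\prod\ell_j^{n_j}$, where the normals to the $\ell_j$ are independent. Let $U$ be their span.

$(iii)$ The case $U\ne V$. By $(i)$ we may omit only the poles. Expand $p$ in rational orthogonal coordinates on $U^\perp$, and split $\varphi$ accordingly. Each term is a lattice sum on $U$ times a polynomial in the series (\ref{theta}). Hence $\Theta[f]\in\J_{r-1}$.

$(iv)$ The case $U=V$. The poles meet in one rational point $a$. The polynomial
\[
E(\la)=|\la+u|^2-|a+u|^2
\]
vanishes at $a$, so it is a polynomial in the $\ell_j$ without constant term. Choose $k>\sum(n_j-1)$. Every monomial of $E^kp$ is then divisible by some $\ell_j^{n_j}$, so $E^kf$ is a sum of fractions of type $(iii)$. For $\Psi=e^{\pi t|a+u|^2}\Theta[f]$ we get
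\[
\Psi^{(k)}=(-\pi)^k e^{\pi t|a+u|^2}\,\Theta[E^kf]\in\J_{r-1},
\]
and so $\Theta[f]\in\J_r$.

No constants of integration are left undetermined. Let $\Psi_0\in\T$ be the sum of the finitely many terms of $\Psi$ with $E(\la)\le0$. Then
\[
\Psi(t)=\Psi_0(t)+\frac{(-1)^k}{(k-1)!}\int_t^\infty(w-t)^{k-1}(\Psi-\Psi_0)^{(k)}(w)\,dw .
\]
For $Z_g$ we have $z=u=0$ and every hyperplane passes through the origin, so no exponential factors arise. This completes the proof of Result 1.

For $g\le1$ there are no poles. Step $(iv)$ is never used, and $Z_0,Z_1\in\T$. In general, since theta series are differentially algebraic, every amplitude satisfies an algebraic differential equation in $t$.

\section{The Number Of Integrations}\label{sharp}

One might hope that a cleverer reduction, or a larger supply of modular forms, would shorten formulae such as (\ref{su3}). We show that it cannot. In this section functions are regarded as germs at $t\to0^+$.

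\head{A Field Of Coefficients}

Let $\mathcal O$ be the field of convergent Laurent series in $\sqrt t$. Consider Dirichlet series $\sum_a c_ae^{-a/t}$ that converge absolutely for small $t$ and have finitely many real exponents below any bound. Their $\mathcal O$-span is a differential ring. Each element has an expansion
\begin{equation}
F=\sum_a F_a(t)\,e^{-a/t},\qquad F_a\in\mathcal O .\label{trans}
\end{equation}
The expansion is unique, because its first nonzero term is asymptotic to $F$.

Let $K$ be the field of fractions of this ring. By formal division, its elements also have expansions (\ref{trans}), and these may be differentiated term by term. Poisson summation shows that $\T\subset K$. Transforming to the cusp $0$ shows that $K$ also contains every quasimodular form for a subgroup of finite index in $SL_2(\mathbb Z)$, evaluated at $\tau=it$.

Define $\I_k$ as we defined $\J_k$, with $K$ in place of $\T$. Then $\J_k\subset\I_k$. The union $\I=\bigcup\I_k$ is a ring of analytic germs, and so is an integral domain.

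\noindent{\bf Result 2.} {\em Let $G$ be simple of rank $r$. Then $Z_2,Z_3,Z_4,\dots$ are algebraically independent over the field generated by $\I_{r-1}$.}

The rest of the section is the proof.

\head{Instanton Derivations}

Let $C$ be the contour that leaves $w=0$ along the positive axis, circles the origin once anticlockwise at a small radius, and returns along the positive axis. For $b>0$ and $F\in K$ set
\[
\Pi_b(F)=\int_C F_{\pi b^2}(w)\,e^{-\pi b^2/w}\,dw ,
\]
continuing $\sqrt w$ along $C$. The exponential kills the boundary terms, so $\Pi_b(F')=0$. Also $\Pi_b$ vanishes on polynomials.

By appendix \ref{iter}, there is a $K$-linear derivation $D_b$ of $\I$ with the following properties. It commutes with $d/dt$, it maps $\I_k$ into $\I_{k-1}$, and $D_bY=\Pi_b(Y')$ whenever $Y'\in K$. Cauchy's formula then gives
\begin{equation}
D_bY(t)=\Pi_b\Big[\frac{(t-w)^{k-1}}{(k-1)!}\,Y^{(k)}(w)\Big]\qquad\text{if }Y^{(k)}\in K,\label{DY}
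\end{equation}
where $\Pi_b$ acts on the variable $w$.

\head{One Variable}

Define $\hat\varphi$ by the Poisson formula
\[
\sum_\la\varphi(\la)F(\la)=\sum_\nu\hat\varphi(\nu)\int F(x)e^{2\pi i\ip{\nu}{x}}dx .
\]
Take $\varphi$ on a line with orthonormal coordinate $y$. Let $h(y,t)$ be a Laurent polynomial in $y$ and a polynomial in $t$. Suppose that $\partial_t^k(he^{-\pi ty^2})=p\,e^{-\pi ty^2}$, with $p(y,t)$ a polynomial. We claim that
\begin{align}
&\Pi_b\Big[\frac{(t-w)^{k-1}}{(k-1)!}\sum_y\varphi(y)p(y,w)e^{-\pi wy^2}\Big]\nonumber\\
&\qquad=-2\pi i\sum_\pm\hat\varphi(\pm b)\Res_{y=0}\,h(\pm y,t)\,e^{-\pi ty^2+2\pi iby}.\label{one}
\end{align}

Only the Poisson terms $\nu=\pm b$ contribute. They are exchanged by $y\to-y$, so consider $\nu=b$. This term is $\hat\varphi(b)\Phi^{(k)}(w)$, where
\[
\Phi(w)=\int h(y,w)\,e^{-\pi wy^2+2\pi iby}\,dy
\]
and the contour is the real line passing above $0$. Moving the contour to $\mathrm{Im}\,y=b/w$ shows that $\Phi$ and its derivatives tend to $0$ as $w\to0^+$.

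When $w$ circles the origin, the $y$ contour turns through $-\pi$. It then runs backwards and passes below $0$. So $\Phi$ continues to $-\Phi-2\pi iR$, where $R(w)$ is the residue of the integrand at $y=0$. This $R$ is a polynomial, and $R^{(k)}=0$ because $p$ has no pole.

A primitive in $w$ of $(t-w)^{k-1}\Phi^{(k)}(w)/(k-1)!$ is $\sum_{j<k}(t-w)^j\Phi^{(j)}(w)/j!$. It vanishes at the start of $C$. By Taylor's formula it equals $-2\pi iR(t)$ at the end. This proves (\ref{one}).

\head{A Residue Formula}

Let $\dim V=r$ and $z=u=0$, and let all the omitted hyperplanes pass through the origin. We claim that
\begin{equation}
D_{b_r}\cdots D_{b_1}\Theta[f]=(-2\pi i)^r\sum_{e}\hat\varphi(b_1e_1+\dots+b_re_r)\,R_e(b,t),\label{res}
\end{equation}
where $e=(e_1,\dots,e_r)$ runs over the orthonormal frames of $V$ and
\[
R_e(b,t)=\Res_{y_r=0}\cdots\Res_{y_1=0}\ f\Big(\sum y_ie_i\Big)\,e^{-\pi t|y|^2+2\pi i\sum b_iy_i}.
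\]
Each $R_e$ is a polynomial in $b$ and $t$.

Let $E_i$ be the span of $e_1,\dots,e_i$. The $i$th residue vanishes unless the normal to some pole lies in $E_i\setminus E_{i-1}$. We call a frame, or a partial frame, {\em adapted} if this holds at every step. There are finitely many adapted frames, and their $E_i$ are rational.

We prove (\ref{res}) by induction, the case $r=0$ being trivial. By steps $(ii)$ and $(iv)$ there is a $k$ such that
\[
(-\pi|x|^2)^kf=\sum_j f_j\,y^{m_j}.
\]
In the $j$th term, $f_j$ is a fraction on a rational hyperplane $U_j$, $y$ is the coordinate normal to $U_j$, and $m_j\ge0$. So $\Theta[f]^{(k)}$ is a sum of products of lattice sums on the $U_j$ with theta series in $y$, together with sums over hyperplanes.

Apply $D'=D_{b_{r-1}}\cdots D_{b_1}$, which is $K$-linear, and use the induction hypothesis. The sums over hyperplanes give a polynomial in $t$, which does not contribute to (\ref{DY}). The other terms give
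\begin{equation}
(-2\pi i)^{r-1}\sum_{e'}\sum_y\varphi_{e'}(y)\,p_{e'}(y,t)\,e^{-\pi ty^2}.\label{mid}
\end{equation}
Here $e'=(e_1,\dots,e_{r-1})$ runs over the adapted partial frames, and $\varphi_{e'}$ is the Fourier transform of $\varphi$ along $E_{r-1}$, evaluated at $\sum_{i<r}b_ie_i$. Further,
\[
p_{e'}=\Res_{y_{r-1}=0}\cdots\Res_{y_1=0}\ (-\pi|x|^2)^kf\;e^{\sum_{i<r}(-\pi ty_i^2+2\pi ib_iy_i)} .
\]
Indeed these residues kill every term with $U_j\ne E_{r-1}$. This also shows that $p_{e'}$ is a polynomial in $y$.

Let $h_{e'}$ be the same residue without the factor $(-\pi|x|^2)^k$. It is a Laurent polynomial in $y$, and $\partial_t^k(h_{e'}e^{-\pi ty^2})=p_{e'}e^{-\pi ty^2}$. Now apply (\ref{DY}) to $Y=D'\Theta[f]$, and evaluate (\ref{mid}) with (\ref{one}). The two signs in (\ref{one}) are the two choices of $e_r$, and (\ref{res}) follows.

\head{Positivity}

For $g\ge2$ put $s=2g-2$. Then $|W|Z_g=\Theta[d^{-s}]$, with $\varphi$ the indicator function of $P$. So $\hat\varphi$ is a positive multiple of the indicator function of the dual lattice $P^*$.

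For an adapted frame, let $n_i(e)$ be the number of positive roots in $E_i\setminus E_{i-1}$, and let $n=\sum n_i$ be the total number of positive roots. The residues are computed by expanding in $|y_1|\ll\dots\ll|y_r|$:
\[
d^{-s}=C_e\prod_i y_i^{-sn_i(e)}\,(1+\cdots).
\]
The dots stand for a power series without constant term in the ratios $y_j/y_i$, $j<i$. As $s$ is even, $C_e>0$. We read off three facts.
\begin{itemize}
\item[(a)] $R_e(b,0)$ is homogeneous of degree $sn-r$ in $b$. The terms of $R_e$ containing $t$ have lower degree.
\item[(b)] The lexicographically largest monomial of $R_e(b,0)$ is $\prod b_i^{sn_i(e)-1}$. Its coefficient is $i^{\,sn-r}$ times a positive number.
\item[(c)] In every monomial of $R_e(b,0)$, the exponent of $b_r$ is at least $sn_r(e)-1$.
\end{itemize}
By appendix \ref{roots}, there is an adapted frame $e^*$ whose numbers $n_i^*$ satisfy
\begin{equation}
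n_1^*<\dots<n_r^*,\qquad (n_i(e))\le_{\rm lex}(n_i^*),\qquad n_r(e)\ge n_r^*\label{greedy}
\end{equation}
for all adapted $e$.

Choose $\beta_i>0$ with $\beta_ie_i^*\in P^*$. After replacing each $\beta_i$ by a multiple, we may assume that for every vector $v$ of every adapted frame, $\beta_iv$ is either in $P^*$ or not rational. Put $b_i=m_i\beta_i$, with $m_i$ positive integers. A rational vector has rational components along rational orthogonal lines. Hence, for any ordering of the $b_i$, the set of frames contributing to (\ref{res}) does not depend on $m$.

Consider the derivation
\[
L_m=[\cdots[[D_{b_r},D_{b_{r-1}}],D_{b_{r-2}}],\dots,D_{b_1}] ,
\]
which is just $D_{b_1}$ when $r=1$. By (\ref{res}) and (a), $Q_g(m,t)=L_mZ_g$ is a polynomial of degree at most $sn-r$ in $m$. We look at the coefficient of $\prod m_i^{sn_i^*-1}$ at $t=0$.

One term of $L_m$ is $D_{b_r}\cdots D_{b_1}$. By (b) and (\ref{greedy}), only frames with $n_i(e)=n_i^*$ for all $i$ contribute this monomial. They all do so with the same phase, and $e^*$ is one of them.

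In every other term of $L_m$, the operator acting last is some $D_{b_i}$ with $i<r$. By (c) and (\ref{greedy}), the exponent of $m_i$ is then at least $sn_r^*-1$. This exceeds $sn_i^*-1$, so these terms contribute nothing. We conclude that
\begin{equation}
\deg_m Q_g=(2g-2)n-r .\label{deg}
\end{equation}

\head{Algebraic Independence}

Each $L_m$ kills $\I_{r-1}$. Being a derivation, it kills the field $\mathcal F$ that $\I_{r-1}$ generates. Suppose that $\mathcal P(Z_2,\dots,Z_h)=0$, where $\mathcal P$ is a nonzero polynomial over $\mathcal F$ of least degree. Applying $L_m$ gives
\[
\sum_g(\partial_g\mathcal P)(Z_2,\dots,Z_h)\,Q_g(m,t)=0
\]
for all positive integers $m_i$. By (\ref{deg}) the $Q_g$ have distinct degrees in $m$, so every $(\partial_g\mathcal P)(Z_2,\dots,Z_h)$ vanishes. Minimality forces $\partial_g\mathcal P=0$ for all $g$. Then $\mathcal P$ is a nonzero constant, which is absurd. This proves Result 2.

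Results 1 and 2 may be applied one rank at a time. It follows that the partition functions of $SU(N)$, for all $N\ge2$ and all $g\ge2$ together, are algebraically independent over $K$.

\section{Tameness}\label{tame}

Let $\mathcal R$ be the Pfaffian closure of the real field with restricted analytic functions. Speissegger \cite{Sp} proved that $\mathcal R$ is o-minimal and that solutions of Pfaffian equations with definable $C^1$ coefficients are definable in it. In particular the exponential is definable. So is any smooth function on a product of open intervals whose first derivatives are definable. For complex functions we consider real and imaginary parts.

\noindent{\bf Result 3.} {\em Every amplitude is definable in $\mathcal R$, jointly in the areas $t_v>0$ and the alcove coordinates of the boundary holonomies.}

We first show that each lattice sum is definable for $t>0$ and $z,u$ in bounded boxes.

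\head{Theta Series}

This case is known \cite{PS}, and the argument is short. We may take $\kappa=1$ and $|z|,|u|\le\frac12$. For $t\ge1$ and $j=0$,
\[
\vartheta=e^{-\pi tu^2}\sum_n e^{2\pi inz}X^{n(n+1)/2}Y^{n(n-1)/2},\qquad X=e^{-\pi t(1+2u)},\quad Y=e^{-\pi t(1-2u)} .
\]
The series is analytic near the compact set $0\le X,Y\le1$, $XY\le e^{-2\pi}$, so $\vartheta$ is definable there. Poisson summation reduces $t\le1$ to $t\ge1$. Differentiation in $z$ gives $j>0$.

\head{The Induction}

Steps $(i)$ to $(iii)$ of section \ref{eval} preserve definability. In step $(iv)$ consider
\[
\sum_\la{}'\,\varphi(\la)f(\la)\,e^{S},\qquad S=2\pi i\ip{z}{\la-a}-\pi tE(\la),
\]
which differs from $\Theta[f]$ by a definable factor. As a polynomial in $(t,z,u)$, $S$ has degree two, and all its coefficients vanish at $\la=a$. A derivative of order $2k$ therefore multiplies the summand by a polynomial in $(t,z,u)$ whose coefficients vanish to order $k$ at $a$.

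For $k>\sum(n_j-1)$, every such derivative is a combination of sums of type $(iii)$, and is definable. Speissegger's theorem then gives the derivatives of order $2k-1$. Continuing downwards, we reach the sum itself.

By section \ref{sums}, this proves Result 3 for regular holonomies. The amplitude is continuous in the holonomies and the closure of a definable graph is definable, so singular holonomies are included.

Normalised expectation values are quotients of amplitudes, and are definable as well. O-minimality now gives uniform finiteness statements. For example, fix $G$, the surface, the loops and their representations. There is a single bound on the number of times the real part of the expectation value changes sign, or changes between increasing and decreasing, along any line in the space of areas and holonomies.

\appendix
\section{Iterated Integrals}\label{iter}

The material here is standard \cite{Ch,DD,Ma}. Choose $h_x\in K$ whose classes form a $\mathbb C$-basis of $K/K'$, where $K'$ is the space of derivatives. For words in the letters $x$, choose germs with
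\[
I(\emptyset)=1,\qquad I(xw)'=h_xI(w).
\]
We may arrange that $I$ takes shuffle products to products. The shuffle algebra is the polynomial algebra on the Lyndon words \cite{Ra}. So we choose primitives for these words, in order of length, and extend multiplicatively. The Leibniz rule gives the differential equation for all words.

Any $f\in K$ can be written as $f_1'+\sum c_xh_x$. Integrating by parts and using induction on the length, we see that the $I(w)$ with $|w|\le k$ span $\I_k$ over $K$.

They are also independent. Suppose $\sum f_wI(w)=0$. Take the greatest length $k$ as small as possible, and then the number of words of length $k$ as small as possible. Clearly $k\ge1$. Normalise so that $f_{x_0v}=1$ for some word $x_0v$ of length $k$. The derivative of the relation is a smaller relation, so all its coefficients vanish. Hence the $f_w$ with $|w|=k$ are constants, and $f_v'+\sum_xf_{xv}h_x=0$. This contradicts the choice of the $h_x$.

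We may therefore define a $K$-linear map by
\[
D_b1=0,\qquad D_bI(wx)=\Pi_b(h_x)\,I(w).
\]
Removing the last letter is a derivation of the shuffle product, so $D_b$ is a derivation. It lowers the length, and it commutes with $d/dt$, which removes the first letter. Finally, if $Y'=f_1'+\sum c_xh_x$, then $Y-f_1-\sum c_xI(x)$ is constant. So $D_bY=\sum c_x\Pi_b(h_x)=\Pi_b(Y')$.

\section{Counting Roots}\label{roots}

The roots lying in a subspace form a system that is conjugate to one generated by simple roots. So the largest number $N_k$ of positive roots in a subspace of dimension $k$ can be read from the Dynkin diagram. In each type, one nested chain of subdiagrams attains all the $N_k$. The increments $n_k^*=N_k-N_{k-1}$ are as follows.
\begin{center}
\begin{tabular}{lll}
type & chain & $n_1^*,n_2^*,\dots$\\ \hline
$A_r$ & $A_1,A_2,\dots,A_r$ & $1,2,\dots,r$\\
$B_r$ & $A_1,B_2,\dots,B_r$ & $1,3,\dots,2r-1$\\
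$C_r$ & $A_1,C_2,\dots,C_r$ & $1,3,\dots,2r-1$\\
$D_r$ & $A_1,A_2,A_3,D_4,\dots,D_r$ & $1,2,3,6,8,\dots,2r-2$\\
$E_r$ & $A_1,A_2,A_3,D_4,D_5,E_6,\dots,E_r$ & the first $r$ of $1,2,3,6,8,16,27,57$\\
$F_4$ & $A_1,B_2,B_3,F_4$ & $1,3,5,15$\\
$G_2$ & $A_1,G_2$ & $1,5$
\end{tabular}
\end{center}
The increments are strictly increasing. For any adapted frame, $n_1(e)+\dots+n_k(e)\le N_k$, with equality at $k=r$. This gives the other two assertions of (\ref{greedy}).

\end{document}
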